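# A short error analysis of the iterative multilevel particle method for McKean–Vlasov SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szpruch, Tan and Tse combined Picard iteration with Multilevel Monte Carlo (MLMC) to simulate McKean–Vlasov SDEs. They stated a mean-square error bound with a constant independent of the numbers of iterations, levels and samples. We give a short proof of this bound, under the original assumptions on the equation, whenever the reciprocals of the sample sizes in each iteration have a bounded sum. The proof uses a synchronous coupling, one maximal inequality and the weak order of the ordinary Euler scheme. Some restriction on the sample sizes is unavoidable: a counterexample shows that the unrestricted statement is false. The complexity $\epsilon^{-4}|\log\epsilon|^3$ is unaffected.

## 1 Introduction

McKean–Vlasov SDEs describe the limit of large systems of weakly interacting diffusions [9, 13]. Fix $T>0$, an $r$-dimensional Brownian motion $W$ and kernels $b,\sigma$ on $\mathbb R^d\times\mathbb R^d$. With $G[x,\mu]=\int G(x,y)\,\mu(dy)$, the equation is
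$$dX_t=b[X_t,\mu_t]\,dt+\sigma[X_t,\mu_t]\,dW_t,\qquad \mu_t=\mathrm{Law}(X_t).\tag{1.1}$$

The classical approximation replaces $\mu_t$ by the empirical measure of interacting particles [2]. Their dependence obstructs the MLMC method of Heinrich and Giles [6, 5]. Ricketson [12] and Bouillon and Samaey [3] study schemes in which the levels interact. Szpruch, Tan and Tse [14] instead restore conditional independence by Picard iteration, and their method was adapted to density estimation in [1]. The multilevel Picard schemes of [7, 10] are different algorithms. This paper concerns the algorithm of [14].

### 1.1 Iterated particle method

For $0\le\ell\le L$, let $\Pi^\ell$ be the grid on $[0,T]$ of mesh $h_\ell=T2^{-\ell}$, and let $\eta_\ell(t)$ be its last point not exceeding $t$. Step $m$ of the algorithm simulates
$$dY^{m,\ell}_t=b\big[Y^{m,\ell}_{\eta_\ell(t)},\mathcal M^{(m-1)}_{\eta_\ell(t)}\big]dt+\sigma\big[Y^{m,\ell}_{\eta_\ell(t)},\mathcal M^{(m-1)}_{\eta_\ell(t)}\big]dW_t .\tag{1.2}$$
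From $N_{m,\ell}$ samples on each level $\ell$ it then forms a signed measure $\mathcal M^{(m)}_t$, defined in Section 2.2.

### 1.2 Main results for the iterative MLMC algorithm

Put
$$MSE^{(M)}_t(P)=\mathbb E\big[(\langle\mathcal M^{(M)}_t,P\rangle-\mathbb EP(X_t))^2\big],\qquad v_m=\sum_{\ell=0}^L\frac{h_\ell}{N_{m,\ell}}.$$

**Theorem 1.1.** *Assume (Ker-Reg) and ($\mu_0$-$L_p$), and let $P\in C^2_b(\mathbb R^d)$ and $\theta>0$. There is a constant $c$, independent of $M$, $L$ and $\{N_{m,\ell}\}$, with the following property. If*
$$\sum_{\ell=0}^L\frac1{N_{m,\ell}}\le\theta\qquad(1\le m\le M),\tag{1.3}$$
*then for all $t\in[0,T]$*
$$MSE^{(M)}_{\eta_L(t)}(P)\le c\Big\{h_L^2+\sum_{m=1}^M\frac{c^{M-m}}{(M-m)!}\,v_m+\frac{c^{M-1}}{M!}\Big\}.\tag{1.4}$$

Theorem 1.1 of [14] asserts (1.4) without condition (1.3). That statement cannot be proved, because it is false.

**Theorem 1.2.** *There are kernels satisfying (Ker-Reg), a finitely supported $\mu_0$, a horizon $T$ and a bounded $P\in C_b^2$ for which no constant $c$ makes (1.4) true for all $M$, $L$ and $\{N_{m,\ell}\}$.*

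Condition (1.3) is our only amendment, and it is mild. It holds with $\theta=1$ if all $N_{m,\ell}\ge L+1$, or if all $v_m\le h_L$; for comparison, balancing the terms of (1.4) calls for $v_M\approx h_L^2$. It always holds with $\theta=L+1$, so (1.4) is true for arbitrary sample sizes if $c$ may depend on $L$. Theorem 4.3 recovers the complexity claimed in [14]. I know of no earlier correction or alternative proof of (1.4).

The proof in [14] develops a framework of SDEs with random coefficients. It verifies moment, Lipschitz and time-regularity hypotheses for $\mathcal M^{(m)}$, and then runs a conditional weak error analysis through a backward Kolmogorov equation. None of this is needed here. We compare each particle with the Euler scheme that uses the true law, and measure the error in the coefficients by its Lipschitz envelope. One Gronwall estimate then controls both bias and variance. The proof occupies Sections 3 and 4. Section 5 is logically independent of it and gives the counterexample.

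The coupling is Sznitman's [13]. Its closest multilevel use is in [3], which also relies on a condition on the sample sizes. There the law enters through finitely many expectations, so no estimate uniform in space is required. The final Picard recursion is as in [14]. The envelope is the classical Pasch–Hausdorff regularisation, and we bound it by the symmetrisation method of empirical process theory [16]. The weak error estimate follows the duality method of Clément, Kohatsu-Higa and Lamberton [4].

### 1.3 Notation

We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, and $\langle\mu,g\rangle=\int g\,d\mu$. Functions in $C^2_b$ have bounded continuous first and second derivatives, but need not be bounded. In Sections 3 and 4, constants $C$ depend only on $b,\sigma,\mu_0,P,T,\theta$ and the dimensions. Statement numbers in [14] refer to its arXiv version.

## 2 The iterative MLMC algorithm

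### 2.1 Assumptions on the McKean–Vlasov SDE

We use the hypotheses of [14].

- **(Ker-Reg)** The kernels $b(x,y)$ and $\sigma(x,y)$ are twice continuously differentiable in each variable. Their derivatives $\nabla_x$, $\nabla_x^2$ and $\nabla_y$ are bounded, and $\nabla_y^2$ is bounded by a constant times $1+|y|^p$ for some $p$.
- **($\mu_0$-$L_p$)** The law $\mu_0$ has moments of all orders.

Then (1.1) has a unique strong solution, with all moments bounded on $[0,T]$ [13]. We collect the kernels and the test function in
$$f(x,y)=(b(x,y),\sigma(x,y),P(y)),$$
and fix a bound $K$ for $|\nabla_xf|$ and $|\nabla_yf|$.

### 2.2 Construction of the algorithm

An *input* is a pair $\omega=(X_0,W)$, where $X_0\sim\mu_0$ is independent of the Brownian motion $W$. Given $\mathcal M^{(m-1)}$, an input determines $Y^{m,\ell}$ on every level by (1.2), started from $X_0$. For $m=0$ we take $Y^{0,\ell}_t=X_0$. Interpolate in time by
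$$\nu^{m,\ell}_t=(1-\lambda)\,\delta_{Y^{m,\ell}_{\eta_\ell(t)}}+\lambda\,\delta_{Y^{m,\ell}_{\eta_\ell(t)+h_\ell}},\qquad\lambda=\frac{t-\eta_\ell(t)}{h_\ell},$$
and set $\nu^{m,-1}=0$. With independent inputs $\omega^{m,\ell,i}$, define
$$\mathcal M^{(m)}_t=\sum_{\ell=0}^L\frac1{N_{m,\ell}}\sum_{i=1}^{N_{m,\ell}}\big(\nu^{m,\ell}_t-\nu^{m,\ell-1}_t\big)(\omega^{m,\ell,i}).\tag{2.1}$$
Thus the two paths of a pair share an input, and distinct pairs have independent inputs, as in [14, Lemma 3.5]. The measure $\mathcal M^{(0)}_t$ is an empirical measure of samples from $\mu_0$.

Let $\mathcal F^m$ be generated by the inputs of steps $0,\dots,m$. Processes written without an input are all driven by one further independent input. The sum (2.1) telescopes in conditional mean:
$$\mathbb E\big[\langle\mathcal M^{(m)}_t,g\rangle\mid\mathcal F^{m-1}\big]=\mathbb E\big[g(Y^{m,L}_t)\mid\mathcal F^{m-1}\big],\qquad t\in\Pi^L.\tag{2.2}$$

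### 2.3 The difficulty with signed measures

The measure $\mathcal M^{(m)}_t$ has mass one, but its total variation can reach $2L+1$. The evident Lipschitz bound for the coefficients of (1.2) is therefore $(2L+1)K$. This is the bound that the proof of [14, Lemma 4.1] gives, although the constant is afterwards treated as independent of $L$. Our Gronwall estimate uses only the Lipschitz constant of the true coefficients.

## 3 Two estimates for the MLMC analysis

### 3.1 A maximal inequality

For a bounded continuous $\phi:\mathbb R^d\to\mathbb R^n$, define the envelope
$$\phi^*(x)=\sup_{z\in\mathbb R^d}\big(|\phi(z)|-|z-x|\big).$$
The map $\phi\mapsto\phi^*(x)$ is nonnegative and convex, and
$$|\phi(z)|\le\phi^*(x)+|z-x|,\qquad(\phi+\psi)^*\le\phi^*+\|\psi\|_\infty.\tag{3.1}$$

**Lemma 3.1.** *Let $\zeta_j:\mathbb R^d\to\mathbb R^n$ be finitely many independent random $C^1$ functions. Suppose that $\mathbb E\|\zeta_j\|_\infty^2<\infty$, and that $\|\nabla\zeta_j\|_\infty\le l_j$ for constants $l_j$. Put $\Phi=\sum_j(\zeta_j-\mathbb E\zeta_j)$. Then for every $x$,*
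$$\mathbb E\,\Phi^*(x)^2\le C_{d,n}\,\Theta\sum_j\mathbb E\|\zeta_j\|_\infty^2,\qquad\Theta=\Big(1+\sum_jl_j^2\Big)^{(d+3)/2}.$$

*Proof.* Take independent copies $\zeta_j'$ and independent uniform signs $\varepsilon_j$. By Jensen's inequality and symmetry, it suffices to prove the bound for $\tilde\Phi=\sum_j\varepsilon_j(\zeta_j-\zeta_j')$.

Condition on all $\zeta_j,\zeta_j'$, and set $R^2=\sum_j\|\zeta_j-\zeta_j'\|_\infty^2$. We may assume $R>0$. Rescale by $u(z)=\tilde\Phi(x+Rz)/R$, so that $\tilde\Phi^*(x)=R\,u^*(0)$. With $q=d+3$, Khintchine's inequality gives
$$\mathbb E|u(z)|^q+\mathbb E|\nabla u(z)|^q\le C\Theta\qquad\text{for every }z.$$
For $k\in\mathbb Z^d$, let $S_k$ be the supremum of $|u|$ on $k+[0,1]^d$. Since $q>d$, Sobolev's inequality on this cube gives $\mathbb ES_k^q\le C\Theta$. Moreover $u^*(0)\le\sqrt d+\sup_k(S_k-|k|)^+$, so
$$u^*(0)^2\le2d+2S_0^2+2\sum_{k\ne0}\frac{S_k^q}{|k|^{q-2}}.$$
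As $q-2>d$, the right side has conditional mean at most $C\Theta$. Finally, $\mathbb ER^2\le4\sum_j\mathbb E\|\zeta_j\|_\infty^2$. ∎

### 3.2 Weak error analysis

Let $Z^\ell$ solve (1.2) with $\mathcal M^{(m-1)}$ replaced by the true law $\mu$. This is the Euler scheme of an ordinary SDE with deterministic coefficients. For smoother data the next lemma is classical [8, 15]. We include a proof because (Ker-Reg) supplies only two derivatives.

**Lemma 3.2.** *For $s,t\in[0,T]$ and $q\ge2$,*

(a) $\|Z^\ell_s-X_t\|_{L^q}\le C_q(h_\ell+|t-s|)^{1/2}$,

(b) $\sup_x|\mathbb Ef(x,Z^\ell_t)-\mathbb Ef(x,X_t)|\le Ch_\ell$.

*Proof.* Drop the index $\ell$. Write $W^0_s=s$ and $\beta^0_s=b[\cdot,\mu_s]$, and let $\beta^1_s,\dots,\beta^r_s$ be the columns of $\sigma[\cdot,\mu_s]$. These functions have bounded first and second space derivatives. Itô's formula for $f(x,X_s)$ shows that they are Lipschitz in $s$, uniformly in $x$. Hence (a) is the standard strong estimate [8, §10.2], in $L^q$ by the Burkholder–Davis–Gundy (BDG) inequality. Landau's inequality $\|\nabla\phi\|_\infty^2\le C\|\phi\|_\infty\|\nabla^2\phi\|_\infty$ also shows that $\nabla\beta^k_s$ is $\frac12$-Hölder in $s$.

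For (b), let $O(h^\gamma)$ denote a bound in every $L^q$, uniform in time, and let $(\mathcal G_s)$ be the filtration of the input. Call an adapted process

- *slow* if $H_s=O(1)$ and $H_s-H_{\eta(s)}=O(h^{1/2})$;
- *fast* if $u_s=O(h^{1/2})$ and $\mathbb E[u_s\mid\mathcal G_{\eta(s)}]=O(h)$.

A slow process times a fast one is fast. Also,
$$\int_0^tu_s\,ds=O(h)\qquad\text{if }u\text{ is fast}.\tag{3.2}$$
Indeed, after removing the conditional means, the integral is a sum of at most $T/h$ martingale differences of size $O(h^{3/2})$, and Burkholder's inequality applies.

Put $A^k_s=\nabla\beta^k_s(X_s)$, and let $dJ=\sum_{k\ge0}A^kJ\,dW^k$ with $J_0=\mathrm{Id}$. The processes $A^k$, $J$, $J^{-1}$ and $\beta^k_s(X_s)$ are slow. By (a) and Taylor's formula, $U=Z-X$ satisfies
$$dU=\sum_{k\ge0}(A^kU+\rho^k)\,dW^k,\qquad\rho^k_s=A^k_s(Z_{\eta(s)}-Z_s)+O(h).$$
Each $\rho^k$ is therefore fast. Variation of constants gives
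$$U_t=J_t\int_0^tJ^{-1}\Big(\rho^0-\sum_{k\ge1}A^k\rho^k\Big)ds+J_t\sum_{k\ge1}\int_0^tJ^{-1}\rho^k\,dW^k,$$
and the first term is $O(h)$ by (3.2).

Let $g$ be a component of $f(x,\cdot)$. Then $g(Z_t)-g(X_t)=\nabla g(X_t)U_t+O(h)$, uniformly in $x$. It remains to show that
$$\mathbb E\Big[F\int_0^tu\cdot dW\Big]=O(h)$$
when $F$ is a component of $\nabla g(X_t)J_t$ and $u$ is a fast $\mathbb R^r$-valued process.

We use two standard facts of Malliavin calculus, conditionally on $X_0$ [11, §§1.3, 2.2]. First, this expectation equals $\mathbb E[D_uF]$, where $D_uF=\int_0^tD_sF\cdot u_s\,ds$. Second, for $C^2$ coefficients with bounded derivatives, $X_t$ and $J_t$ belong to every $\mathbb D^{1,q}$, and their equations may be differentiated. Thus $V_t=D_uX_t$ and $V'_t=D_uJ_t$ solve
$$V_t=\sum_{k\ge1}\int_0^t\beta^k_s(X_s)u^k_s\,ds+\sum_{k\ge0}\int_0^tA^kV\,dW^k,$$
$$V'_t=\sum_{k\ge1}\int_0^tA^kJu^k\,ds+\sum_{k\ge0}\int_0^t\big(A^kV'+\nabla^2\beta^k_s(X_s)[V]\,J\big)dW^k.$$
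In each equation the first sum is $O(h)$ by (3.2). BDG and Gronwall's lemma give $V=O(h)$, and then $V'=O(h)$. By the chain rule, $D_uF$ is a component of $V_t^{\top}\nabla^2g(X_t)J_t+\nabla g(X_t)V'_t=O(h)$. ∎

## 4 Iteration of the MLMC algorithm

### 4.1 One Picard step

The error after step $m$ is the random function
$$\mathcal E^m_t(x)=\langle\mathcal M^{(m)}_t-\mu_t,f(x,\cdot)\rangle.$$
It is bounded in $x$, because $\mathcal M^{(m)}_t-\mu_t$ has mass zero and $f$ is Lipschitz in $y$. We iterate the nondecreasing function
$$e_m(t)=\max_{s\in\Pi^L,\ s\le t}\ \sup_x\ \mathbb E\big[(\mathcal E^m_s)^*(x)^2\big].$$
Since $P$ is a component of $f$, we have $MSE^{(M)}_{\eta_L(t)}(P)\le e_M(T)$. Also $e_0\le C$, because $\|\mathcal E^0_t\|_\infty\le K\langle\mathcal M^{(0)}_t+\mu_t,|\cdot|\rangle$.

Fix $m\ge1$ and put $I(t)=\int_0^te_{m-1}(s)\,ds$.

**Lemma 4.1.** *For $0\le\ell\le L$,*
$$\mathbb E|Y^{m,\ell}_t-Z^\ell_t|^2\le CI(t)\qquad(t\in\Pi^\ell),\tag{4.1}$$
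$$\mathbb E\big\langle\nu^{m,\ell}_t,|\cdot-X_t|^2\big\rangle\le C(h_\ell+I(t))\qquad(t\in[0,T]).\tag{4.2}$$

*Proof.* Write $Y=Y^{m,\ell}$ and $Z=Z^\ell$. By (3.1), their coefficients at a time $s\in\Pi^\ell$ differ by at most
$$K|Y_s-Z_s|+|\mathcal E^{m-1}_s(Y_s)|\le(K+1)|Y_s-Z_s|+(\mathcal E^{m-1}_s)^*(Z_s).$$
Since $Z$ is independent of $\mathcal F^{m-1}$, the last term has second moment at most $e_{m-1}(s)$. Itô's isometry and the discrete Gronwall lemma give
$$\mathbb E|Y_t-Z_t|^2\le C\int_0^te_{m-1}(\eta_\ell(s))\,ds,\qquad t\in\Pi^\ell.$$
The right side is at most $CI(t)$, which proves (4.1). It is also affine in $t$ between grid points. Averaging the bounds at $\eta_\ell(t)$ and $\eta_\ell(t)+h_\ell$ with weights $1-\lambda$ and $\lambda$ therefore gives at most $CI(t)$. Together with Lemma 3.2(a), this proves (4.2). ∎

**Lemma 4.2.** *Under (1.3), $e_m(t)\le C(h_L^2+v_m+I(t))$.*

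*Proof.* The right side is nondecreasing, so it suffices to bound $\mathbb E(\mathcal E^m_t)^*(x)^2$ for $t\in\Pi^L$. Split $\mathcal E^m_t=\bar{\mathcal E}+\Phi$, where $\bar{\mathcal E}=\mathbb E[\mathcal E^m_t\mid\mathcal F^{m-1}]$.

*Bias.* By (2.2) and Lemma 3.2(b),
$$\|\bar{\mathcal E}\|_\infty\le K\,\mathbb E\big[|Y^{m,L}_t-Z^L_t|\mid\mathcal F^{m-1}\big]+Ch_L.$$
Hence (4.1) gives $\mathbb E\|\bar{\mathcal E}\|_\infty^2\le C(h_L^2+I(t))$.

*Fluctuation.* Given $\mathcal F^{m-1}$, the function $\Phi$ is the centred sum of the independent functions
$$\zeta_{\ell,i}(x)=N_{m,\ell}^{-1}\big\langle(\nu^{m,\ell}_t-\nu^{m,\ell-1}_t)(\omega^{m,\ell,i}),f(x,\cdot)\big\rangle.$$
Here we may read $\nu^{m,-1}$ as $\delta_0$, since centring removes the change. Clearly $\|\nabla\zeta_{\ell,i}\|_\infty\le2K/N_{m,\ell}$. By (1.3), the squares of these bounds sum to at most $4K^2\theta$.

Now subtract $f(x,X_t)$ from the integrand, with $X$ driven by the same input. By (4.2),
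$$\mathbb E\|\zeta_{\ell,i}\|_\infty^2\le\frac{2K^2}{N_{m,\ell}^2}\,\mathbb E\big\langle\nu^{m,\ell}_t+\nu^{m,\ell-1}_t,|\cdot-X_t|^2\big\rangle\le\frac{C(h_\ell+I(t))}{N_{m,\ell}^2}.$$
For $\ell=0$ we also used $\mathbb E|X_t|^2\le Ch_0$. Applying Lemma 3.1 conditionally on $\mathcal F^{m-1}$ yields
$$\mathbb E\,\Phi^*(x)^2\le C(v_m+\theta I(t)).$$
The second inequality in (3.1) combines the two estimates. ∎

### 4.2 Proof of Theorem 1.1

Iterating Lemma 4.2 from $e_0\le C$ gives
$$e_M(T)\le C\sum_{m=1}^M\frac{(CT)^{M-m}}{(M-m)!}\,(h_L^2+v_m)+C\,\frac{(CT)^M}{M!}.$$
The coefficient of $h_L^2$ is at most $Ce^{CT}$, so (1.4) holds for $c$ large enough. ∎

**Theorem 4.3.** *Assume (Ker-Reg) and ($\mu_0$-$L_p$), and let $P\in C_b^2$. For $\epsilon<e^{-1}$, the algorithm attains mean-square error $O(\epsilon^2)$ at cost $O(\epsilon^{-4}|\log\epsilon|^3)$.*

*Proof.* Take $M=L=\lceil\log_2(1/\epsilon)\rceil$ and $N_{m,\ell}=(L+1)2^{L+m-\ell}$. Then (1.3) holds with $\theta=1$, and $v_m=T4^{-L}2^{M-m}$. So (1.4) is $O(4^{-L})$. Step $m$ costs a constant times
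$$\Big(\sum_\ell2^\ell N_{m,\ell}\Big)\Big(\sum_\ell N_{m-1,\ell}\Big)=O(L^34^{L+m}),$$
and these costs sum to $O(L^316^L)$. ∎

## 5 A counterexample for unrestricted sample sizes

The example rests on the fact that solutions of the complex equation $dz=\mathrm i\alpha z\,dW$ grow in modulus at rate $\alpha^2/2$. Each level with a single sample will add a random sign to $\alpha$. If the signs have a moderately large sum, the instability amplifies the Euler error on many more levels in the next step. Repeating this $k$ times has probability at least $e^{-k^2/10}$ and produces particles of size $e^{k^2}$.

### 5.1 The equation

Take $T=8$, $r=1$ and $d=6$. Write $x=(\tau,u,\iota,z,w)\in\mathbb R^3\times\mathbb C\times\mathbb R$, and use primes for the coordinates of $y$. Initially $\iota$ is uniform on $\{0,1\}$ and the other coordinates vanish. Let $P(x)=\tanh w$.

Fix a smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Put $\psi(s)=1-\chi(2s)$ and $\varrho(z)=(1+|z|^2)^{1/2}$. Define
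$$\varphi(s,\iota)=s^3\chi(s)\chi(\iota)\cos^2\!\big(\tfrac\pi2(\iota+\log_2s)\big)\quad(s>0),$$
and $\varphi=0$ for $s\le0$. This function is $C^2$ with compact support.

Let $a(z)$ be smooth and nondecreasing in $|z|$, with $a=1$ for $|z|\le1$ and
$$a(z)=\exp\big((\sqrt{\log|z|}-1)^2\big)\qquad\text{for }|z|\ge e^4.$$
Put $q=a/\varrho$ and $A_m=e^{m^2}$. Then for $m\ge1$,
$$a\le A_m\ \text{ on }\{|z|\le A_{m+1}\},\qquad q\ge e^{-2m-3}\ \text{ on }\{|z|\le A_m\}.\tag{5.1}$$

Let $B$ be a sufficiently large power of two, fixed once and for all. The drift is
$$b(x,y)=\big(1,\ 2\tau,\ 0,\ \chi(8\tau-4)\,\varphi(\tau-u/\tau,\iota),\ \varrho(w')+\varrho(z')\big).$$
The only nonzero component of $\sigma$ is its $z$-component,
$$16B\,\mathrm i\,z\,q(z)\,\big(1-\chi(\tau)\chi(|z|)\big)\big(2+\psi(|z'|/a(z))\big).$$

We check (Ker-Reg). The fourth entry of $b$ is $C^2$ with compact support. Derivatives of order $n\ge0$ of $zq(z)$ are $O(a^{1-n})$, and those of $\psi(|z'|/a(z))$ in $(z,z')$ are $O(a^{-n})$. The derivatives of $\chi(\tau)\chi(|z|)$ vanish for $|z|>2$. Since $a\ge1$, all derivatives of $\sigma$ of positive order are bounded.

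Consider a path of step $m\ge1$ with mesh $h=h_\ell\le1/8$. At grid times, $\tau=t$ and $u=t(t-h)$, so $\tau-u/\tau=h$ for $t>0$. Call the path *active* if $\iota+\log_2h$ is even. An inactive path has $z\equiv0$.

For an active path, the noise is switched off up to time 1, and the drift gives $h^4\le z_1\le h^3$. From time 1 on, $z$ has no drift and each Euler increment is orthogonal to $z$. Hence $|z|$ is nondecreasing. For grid times $t\ge2$,
$$|z_{t+h}|^2=|z_t|^2\Big(1+256B^2q(z_t)^2\,\alpha^{m-1}_t(z_t)^2\,(W_{t+h}-W_t)^2\Big),\tag{5.2}$$
where
$$\alpha^m_t(z)=2+\big\langle\mathcal M^{(m)}_t,\psi(|z'|/a(z))\big\rangle.$$

### 5.2 Amplification across Picard steps

Let $\kappa$ be a power of two, which will tend to infinity. Set
$$k=B\kappa,\qquad n_m=B^m,\qquad L=2n_k,\qquad\kappa_m=\min(n_m,\kappa),\qquad\Lambda_m=\sqrt{\kappa_mn_m}.$$
Put $\Delta_m=1/(B\kappa_{m-1})$, $t_0=2$ and $t_m=t_{m-1}+2\Delta_m$. Then $t_k\le2+\frac2B(2+k/\kappa)\le5$. Define the event
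$$G_m=\big\{\alpha^m_t(z)\ge\Lambda_m\ \text{ for all }t\in\Pi^L\cap[t_m,T]\text{ and }|z|\le A_{m+1}\big\}.$$
Since $\alpha^0=2$ and $\Lambda_0=1$, the event $G_0$ is certain.

**Lemma 5.1.** *Let $1\le m\le k$ and $n_m\le\ell\le2n_m$, and consider a path of step $m$ and level $\ell$. There is an event $H$, determined by its Brownian motion, with $\mathbb P(H^c)\le1/(4n_m)$ and the following property. On $G_{m-1}\cap H$, if the path is active, then $|z_t|\ge A_m$ at all its grid times $t\ge t_m$.*

*Proof.* Write $h=h_\ell\le2^{3-n_m}$. The numbers $\Delta_1,\dots,\Delta_m$ are powers of two and are at least $1/n_m$, so they are multiples of $h$. Each half of $[t_{m-1},t_m]$ contains $S=\Delta_m/h\ge2^{n_m}/(8n_m)$ time steps.

Let $H$ be the event that, in each half, at least $S/4$ of the Brownian increments have square at least $h$. Each increment has this property with probability greater than $0.3$. Chebyshev's inequality gives $\mathbb P(H^c)\le200/S\le1/(4n_m)$.

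Work on $G_{m-1}\cap H$. Suppose that throughout one half the path stays in a ball $|z|\le R\le A_m$ on which $q\ge q_0$, where $q_0\le1$. Put $\gamma=256B^2q_0^2\Lambda_{m-1}^2$, so that $\gamma h\le256n_m^2h\le1$. By (5.2), during that half $|z|^2$ is multiplied by at least
$$(1+\gamma h)^{S/4}\ge2^{\gamma\Delta_m/4}=2^{64q_0^2n_m}.$$

In the first half take $R=1$ and $q_0^2=1/2$. The path starts with $|z|^2\ge h^8\ge2^{-16n_m}$, so it must leave the unit ball. In the second half take $R=A_m$ and $q_0=e^{-2m-3}$, using (5.1). For large $B$ the factor exceeds $A_m^2$ for every $m\ge1$, so the path must leave this ball too. Monotonicity of $|z|$ completes the proof. ∎

For $1\le m<k$, choose $N_{m,\ell}=1$ when $n_m<\ell\le2n_m$. The other sample sizes of these steps are chosen in the next lemma.

**Lemma 5.2.** *If those other sample sizes are large enough, then $\mathbb P(G_{k-1})\ge e^{-k^2/10}$.*

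*Proof.* Fix $1\le m<k$, condition on $\mathcal F^{m-1}$, and suppose that $G_{m-1}$ holds. We consider three conditionally independent events.

*(i) The Brownian motions of the single-sample levels.* With probability at least $1/2$, the events $H$ hold for all $2n_m$ paths on these levels. Exactly one path of each pair is active. By Lemma 5.1 and (5.1), the pair on level $\ell$ then contributes exactly $\varepsilon_\ell$ to $\alpha^m_t(z)$, for all $t\ge t_m$ and $|z|\le A_{m+1}$. Here $\varepsilon_\ell=1$ if the fine path is active, and $\varepsilon_\ell=-1$ otherwise.

*(ii) Their labels $\iota$.* The labels determine the $\varepsilon_\ell$, which are independent uniform signs. By the central limit theorem there is an absolute $p_0>0$ such that, for every $n\ge1$, a sum of $n$ such signs is at least $\sqrt n$ with probability at least $p_0$. Split the $n_m$ signs into $\kappa_m$ equal blocks. This shows that $\sum_\ell\varepsilon_\ell\ge\Lambda_m$ with probability at least $p_0^{\kappa}$.

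*(iii) The other levels.* Let $\pi_\ell\in[0,1]$ be the conditional mean of $\langle\nu^{m,\ell}_t,\psi(|z'|/a(z))\rangle$. The contribution of the other levels has conditional mean $\pi_{n_m}+\pi_L-\pi_{2n_m}\ge-1$. Its summands are bounded and Lipschitz in $z$, with deterministic constants. Apply Chebyshev's inequality on a finite net of $\Pi^L\times\{|z|\le A_{m+1}\}$. For large enough deterministic sample sizes, the contribution is at least $-2$ on this whole set with probability at least $1/2$.

Together these events imply $G_m$. Hence $\mathbb P(G_m)\ge\frac14p_0^\kappa\,\mathbb P(G_{m-1})$. For large $B$ it follows that
$$\mathbb P(G_{k-1})\ge(p_0/4)^{k^2/B}\ge e^{-k^2/10}.\qquad∎$$

### 5.3 Proof of Theorem 1.2

Let $j$ be the largest integer with $j^j\le e^{k^2/2}$, and take $M=k+j$. Put $\Gamma^m_t=\langle\mathcal M^{(m)}_t,\varrho(z')\rangle$.

For $m=k,\dots,M$ in turn, choose the sample sizes so large that two conditions hold. First, $v_m\le h_L^2$. Second, outside an event of total probability at most $\frac12e^{-k^2/10}$, each $\Gamma^m_t$ with $t\in\Pi^L$ lies within 1 of its conditional mean (2.2). Chebyshev's inequality permits this, because the paths of step $m$ have finite second moments that do not depend on that step's sample sizes.

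Let $G$ be $G_{k-1}$ with the exceptional event removed, so that $\mathbb P(G)\ge\frac12e^{-k^2/10}$. On $G$ we have $\Gamma^m\ge0$ for $k\le m\le M$, since $\varrho\ge1$. A level-$L$ path is active with probability $1/2$, so Lemma 5.1 also gives
$$\Gamma^k_t\ge A_k/4-1\qquad\text{for }t\in\Pi^L\cap[7,8].$$

Within one step and level, the coordinate $w$ is the same for all inputs. Let $w^m$ be its path on level $L$. For functions of $w$ alone, the sum (2.1) telescopes exactly. With $\mathcal I\phi(t)=\int_0^t\phi(\eta_L(s))\,ds$, this gives
$$w^{m+1}=\mathcal I\big(\varrho(w^m)+\Gamma^m\big),\qquad\langle\mathcal M^{(M)}_T,P\rangle=\tanh w^M_T.$$
On $G$ it follows that $w^{k+1}\ge\mathcal I\Gamma^k$, and that $w^{m+1}\ge\mathcal Iw^m$ for $k<m<M$. Since $j\le1/h_L$,
$$w^M_T\ge\mathcal I^j\Gamma^k(T)\ge\Big(\frac{A_k}4-1\Big)h_L^j\binom{1/h_L}{j}\ge\Big(\frac{A_k}4-1\Big)j^{-j}\longrightarrow\infty.$$
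On the other hand, $\mathbb EP(X_T)$ is a fixed number less than 1. So there is $c_0>0$ such that, for all large $\kappa$,
$$MSE^{(M)}_T(P)\ge c_0\,e^{-k^2/10}.$$

Now fix any $c\ge1$. For $m<k$ we have $v_m\le2T$ and $M-m>j$. For $m\ge k$ we have $v_m\le h_L^2$. The right side of (1.4) is therefore at most a constant, depending on $c$, times $h_L^2+c^j/j!$. Since $j\log j\sim k^2/2$ and $L=2B^k$, this is $\exp(-(\frac12+o(1))k^2)$. Thus (1.4) fails for large $\kappa$. ∎

## References

1. D. Belomestny, L. Szpruch and S. Tan. Iterative multilevel density estimation for McKean–Vlasov SDEs via projections. arXiv:1909.11717.
2. M. Bossy and D. Talay. A stochastic particle method for the McKean–Vlasov and the Burgers equation. *Math. Comp.* 66 (1997).
3. A. Bouillon and G. Samaey. Convergence of a single-ensemble multilevel scheme for McKean–Vlasov SDEs. arXiv:2609.10000.
4. E. Clément, A. Kohatsu-Higa and D. Lamberton. A duality approach for the weak approximation of stochastic differential equations. *Ann. Appl. Probab.* 16 (2006).
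5. M. B. Giles. Multilevel Monte Carlo path simulation. *Oper. Res.* 56 (2008).
6. S. Heinrich. Multilevel Monte Carlo methods. In *Large-Scale Scientific Computing*, Springer, 2001.
7. M. Hutzenthaler, T. Kruse and T. A. Nguyen. Multilevel Picard approximations for McKean–Vlasov stochastic differential equations. arXiv:2103.10870.
8. P. E. Kloeden and E. Platen. *Numerical Solution of Stochastic Differential Equations*. Springer, 1992.
9. H. P. McKean. A class of Markov processes associated with nonlinear parabolic equations. *Proc. Natl. Acad. Sci. USA* 56 (1966).
10. A. Neufeld, T. A. Nguyen and P. Schmocker. Multilevel Picard approximations for McKean–Vlasov stochastic differential equations with nonconstant diffusion. arXiv:2502.03205.
11. D. Nualart. *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, 2006.
12. L. F. Ricketson. A multilevel Monte Carlo method for a class of McKean–Vlasov processes. arXiv:1508.02299.
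13. A.-S. Sznitman. Topics in propagation of chaos. In *Lecture Notes in Math.* 1464, Springer, 1991.
14. L. Szpruch, S. Tan and A. Tse. Iterative multilevel particle approximation for McKean–Vlasov SDEs. *Ann. Appl. Probab.* 29 (2019), 2230–2265. arXiv:1706.00907.
15. D. Talay and L. Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. *Stochastic Anal. Appl.* 8 (1990).
16. A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
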